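# A Short Proof of the Linear Kernel for Separating a Graph into Components of Bounded Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $p$-Size Separator problem asks whether at most $k$ vertices can be deleted from a graph so that every remaining component has at most $p$ vertices. Xiao proved a Nemhauser–Trotter-type theorem for this problem, which gives a kernel of $9pk$ vertices in $O(n^4m)$ time. We give a short, self-contained proof of his theorem, with the bound $3pk$ and running time $O(n^2m)$. The algorithm repeats a single step, consisting of one depth-first search and one minimum cut. In a separate section we replace the search by a linear program and obtain a kernel of $2pk$ vertices in time polynomial in both $n$ and $p$.

**Keywords:** Linear Kernels; Component Order Connectivity; Depth-First Search; Nemhauser–Trotter Theorem

## 1 Introduction

Breaking a graph into small pieces by deleting few vertices is a basic task in algorithm design and in the study of network vulnerability. A *$p$-size separator* is a vertex set whose deletion leaves components of at most $p$ vertices each. The $p$-Size Separator problem, also known as Component Order Connectivity, asks for such a set of size at most $k$. Throughout, $p\ge1$ is part of the input.

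Drange, Dregi and van 't Hof [4] gave a kernel of $O(pk(p+k))$ vertices. Xiao [14] reduced this to $9pk$, and Casel, Friedrich, Issac, Niklanovits and Zeif [2] reduced it to $3pk$. Kumar and Lokshtanov [8] obtained $2pk$ vertices in time exponential in $p$. Casel, Friedrich, Niklanovits, Simonov and Zeif [3] obtained $2pk$ in time exponential in the size of a subgraph packing, and left polynomial time open.

The model for these results is the case $p=1$, which is Vertex Cover.

**Theorem 1 [NT-Theorem [10]].** *Given a graph $G$, one can find in polynomial time disjoint vertex sets $C$ and $I$ with the following property. If $K$ is a minimum vertex cover of $G\setminus(C\cup I)$, then $K\cup C$ is a minimum vertex cover of $G$ and $|V(G)\setminus(C\cup I)|\le 2|K|$.*

Xiao's main theorem extends this statement to $p$-size separators, with the bound $9p|K|$ and running time $O(n^4m)$. We prove it in the following stronger form.

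**Theorem 2 [Our result].** *Given a graph $G=(V,E)$ with $n$ vertices and $m\geq 1$ edges and an integer $p\ge1$, one can find in $O(n^2m)$ time disjoint sets $C,I\subseteq V$ with the following property. If $K$ is a minimum $p$-size separator of $G\setminus(C\cup I)$, then $K\cup C$ is a minimum $p$-size separator of $G$ and*
$$|V\setminus(C\cup I)|\le 3p|K|.$$

The constant $3$ matches [2], and the contribution of Theorem 2 is its proof. The algorithms of [14] and [2] maintain a family of disjoint connected subgraphs, which they repeatedly split and repair. They interleave this with a weighted expansion lemma that assigns whole components to separator vertices. Our proof needs neither the family nor the assignment.

We take a depth-first search forest and keep the vertices with at most $p$ descendants. These vertices induce small components. Moreover, for every solution $K$, they include all but at most $|K|$ of the components of $G\setminus K$. One minimum cut then finds a removable part among them whenever $n>3p|K|$.

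Several ingredients have earlier sources. Savage [12] used the leaves of a depth-first search tree to approximate Vertex Cover. Fomin, Gaspers, Saurabh and Thomassé [5] applied an expansion lemma to these leaves in their kernel for Maximum Internal Spanning Tree. Our reduction rule, including the threshold $2p-1$, is a form of the reducible pairs of [8], and for $p=1$ it is the rule of critical independent sets [1]. The cut network is the standard one for maximum closure [11]. To our knowledge, the new step is the depth-first search property in Lemma 6.

Sections 3 and 4 contain the whole proof of Theorem 2. Section 5 is an addition that answers the question left in [3].

**Theorem 3.** *Theorem 2 holds with $2p|K|$ in place of $3p|K|$ if the running time $O(n^2m)$ is replaced by a polynomial in $n$ that does not depend on $p$.*

## 2 Preliminaries

We identify a component with its vertex set and write $G\setminus X$ for $G[V\setminus X]$. The set $N(X)$ consists of the vertices outside $X$ with a neighbor in $X$, and $N[X]=X\cup N(X)$. The minimum size of a $p$-size separator of $G$ is $\gamma_p(G)$. We may assume that the input satisfies $p\le n$.

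A set $I\subseteq V$ is *light* if every component of $G[I]$ has at most $p$ vertices. Subsets of light sets are light. The *surplus* of a set $I$ is
$$\sigma(I)=|I|-(2p-1)|N(I)|.$$

The proof of Theorem 2 uses two textbook facts.

* Depth-first search (DFS) computes in $O(n+m)$ time a rooted spanning forest such that every edge of the graph joins a vertex to one of its ancestors [13]. We count a vertex among its own descendants.
* In a network with integer or infinite capacities, an integral flow can either be increased by at least one in linear time, or it is maximum and yields a minimum cut in linear time [6].

## 3 The surplus lemma and a reduction rule

For $I\subseteq V$ and $X\subseteq N(I)$, let $I_X$ be the union of the components of $G[I]$ that have a neighbor in $X$. No vertex of $I\setminus I_X$ has a neighbor in $I_X\cup X$. Hence $N(I\setminus I_X)\subseteq N(I)\setminus X$, and
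$$\sigma(I\setminus I_X)\ \ge\ \sigma(I)-|I_X|+(2p-1)|X|. \tag{1}$$

**Lemma 4 [Surplus Lemma].** *Let $I$ be a light set such that no subset of $I$ has larger surplus, and let $C=N(I)$. If $K$ is a minimum $p$-size separator of $G\setminus(I\cup C)$, then $K\cup C$ is a minimum $p$-size separator of $G$.*

*Proof.* The set $K\cup C$ is a $p$-size separator of $G$, because $I$ is light and has no neighbor outside $I\cup C$. Let $S$ be any $p$-size separator of $G$, and put $X=C\setminus S$. By (1) and the assumption on $I$, we have $|I_X|\ge(2p-1)|X|$.

We now bound $|I_X|$ from above. The components of $G[I_X]$ that meet $S$ contain at most $p|S\cap I|$ vertices in total. Every other component of $G[I_X]$ lies in the same component of $G\setminus S$ as some vertex of $X$. Each vertex of $X$ shares its component of $G\setminus S$ with at most $p-1$ other vertices. Therefore
$$(2p-1)|X|\ \le\ |I_X|\ \le\ p|S\cap I|+(p-1)|X|,$$
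which gives $|X|\le|S\cap I|$. So $S$ has at least $|C|$ vertices in $I\cup C$. The rest of $S$ is a $p$-size separator of $G\setminus(I\cup C)$, and thus $|S|\ge|C|+|K|$. ∎

To apply Lemma 4, it suffices to maximize the surplus over the subsets of a light set.

**Lemma 5.** *Given $A\subseteq V$, a subset of $A$ of maximum surplus can be computed in $O(n(n+m))$ time.*

*Proof.* Build a network with a source $s$, a sink $t$, a node for each $a\in A$, and a further node $v'$ for each $v\in V$. Its arcs are

* $s\to a$ of capacity $2p$, for $a\in A$;
* $a\to v'$ of infinite capacity, for $a\in A$ and $v\in N[\{a\}]$;
* $v'\to t$ of capacity $2p-1$, for $v\in V$.

Among the cuts whose source side meets $A$ in a given set $I$, the cheapest has $v'$ on the source side exactly when $v\in N[I]$. Its capacity is
$$2p|A\setminus I|+(2p-1)|N[I]|=2p|A|-\sigma(I).$$
So a minimum cut gives the required set. Start by sending $2p-1$ units along each path $s\to a\to a'\to t$. No flow has value above $2p|A|$, so at most $|A|$ augmentations remain, and each takes $O(n+m)$ time. ∎

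## 4 The proof of Theorem 2 and a $3pk$ kernel

It remains to find a light set that contains a subset of positive surplus whenever the graph is large.

### 4.1 The depth-first search property

**Lemma 6 [DFS Property].** *Let $A$ be the set of vertices with at most $p$ descendants in a DFS forest of $G$. Then $A$ is light, and some subset of $A$ has surplus at least $n-3p\gamma_p(G)$.*

*Proof.* The set $A$ is closed under taking descendants, so it is the disjoint union of the subtrees rooted at its topmost vertices. Each of these subtrees has at most $p$ vertices. No edge joins two of them, since every edge joins a vertex to an ancestor. Hence $A$ is light.

Let $K$ be a minimum $p$-size separator. Call a component of $G\setminus K$ *marked* if it contains the parent of a vertex of $K$. There are at most $|K|$ marked components. Let $I$ be the union of the unmarked ones.

We claim that $I\subseteq A$. Consider a vertex $v\notin A\cup K$. Its subtree is connected and has more than $p$ vertices, so it contains a vertex of $K$. Follow the tree path from $v$ down to that vertex, and let $u$ be the first vertex of $K$ on it. The parent of $u$ lies in the component of $G\setminus K$ containing $v$. That component is therefore marked, and $v\notin I$. This proves the claim.

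Finally, $|I|\ge n-|K|-p|K|$ and $N(I)\subseteq K$. Thus
$$\sigma(I)\ \ge\ n-(p+1)|K|-(2p-1)|K|\ =\ n-3p|K|. \qquad ∎$$

### 4.2 The main algorithm

The algorithm is given in Figure 1. Neighborhoods and surpluses in it refer to the current graph $H$.

---

**Input:** A graph $G$ and an integer $p\ge1$.
**Output:** Sets $I$ and $C$ as in Theorem 2.

1. Let $H\leftarrow G$, $I\leftarrow\emptyset$ and $C\leftarrow\emptyset$.
2. Let $A$ be the set of vertices with at most $p$ descendants in a DFS forest of $H$.
3. Compute a set $L\subseteq A$ of maximum surplus.
4. **If** $\sigma(L)>0$, **then** add $L$ to $I$, add $N(L)$ to $C$, delete $N[L]$ from $H$, and **goto** Step 2.
5. **Return** $(I,C)$.

---

**Figure 1.** Algorithm $\mathtt{reduce}(G,p)$.

*Proof of Theorem 2.* The sets $I$, $C$ and $V(H)$ always partition $V$. The algorithm maintains the invariant that $K\cup C$ is a minimum $p$-size separator of $G$ for every minimum $p$-size separator $K$ of $H$. This holds after Step 1. The set $A$ is light by Lemma 6, so $L$ satisfies the assumptions of Lemma 4 in $H$. Hence Step 4 preserves the invariant.

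When the algorithm stops, no subset of $A$ has positive surplus. Lemma 6 applied to $H$ then gives $|V(H)|\le3p\gamma_p(H)$, which is the required size bound.

Every round except the last deletes a vertex, so there are at most $n+1$ rounds. By Lemma 5 the total time is $O(n^2(n+m))$. Moving the isolated vertices of $G$ to $I$ beforehand ensures $n\le2m$, and the time becomes $O(n^2m)$. ∎

An instance $(G,k)$ is equivalent to $(H,k-|C|)$, and it is a no-instance if $|V(H)|>3p(k-|C|)$.

**Corollary 7.** *$p$-Size Separator has a kernel of $3pk$ vertices, computable in $O(n^2m)$ time.*

## 5 The proof of Theorem 3 and a $2pk$ kernel

The marked components account for $p|K|$ of the $3p|K|$ vertices in Lemma 6. We avoid this loss by choosing $A$ differently. As in Kumar and Lokshtanov [8], we show that an optimal fractional solution vanishes on a minimal removable set. Their linear program has a constraint for every connected set of $p+1$ vertices. We use instead Lee's polynomial-size spreading-metric program [9], with its size constraint strengthened by the factor $1-x_v$.

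There are variables $x_v\in[0,1]$ and $y_{vu}\in[0,1]$ for all $v,u\in V$. Informally, $x_v$ says that $v$ is deleted, and $y_{vu}$ says that $u$ lies in the component of $v$. Write $x(U)=\sum_{u\in U}x_u$. We minimize $x(V)$ subject to the following constraints for each $v\in V$:

* **(L1)** $y_{vv}=1-x_v$;
* **(L2)** $y_{vw}\ge y_{vu}-x_w$ for every ordered pair $(u,w)$ of adjacent vertices;
* **(L3)** $\sum_{u\ne v}y_{vu}\le(p-1)(1-x_v)$.

The point $x\equiv1$, $y\equiv0$ is feasible. The program has size polynomial in $n$, so an exact optimal solution can be found in polynomial time [7]. Starting from (L1) and applying (L2) along a path $P$ from $v$ to $u$, we get
$$y_{vu}\ge1-x(V(P)). \tag{2}$$

**Lemma 8.** *Let $(x,y)$ be an optimal solution and let $A=\{v:x_v=0\}$. Then $A$ is light. If $n>2p\gamma_p(G)$, then some subset of $A$ has positive surplus.*

*Proof.* If $v$ and $u$ lie in the same component of $G[A]$, then $y_{vu}=1$ by (2). So $A$ is light by (L3).

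Suppose that $n>2p\gamma_p(G)$. The complement of a minimum $p$-size separator is light and has surplus at least $n-2p\gamma_p(G)>0$. Let $I$ be an inclusion-minimal light set of positive surplus. We show that $x(I)=0$, that is, $I\subseteq A$. Put $C=N(I)$ and $J=V\setminus N[I]$. For $c\in C$ let $z_c=1-x_c$, and let $Z=\sum_{c\in C}z_c$.

First, we show that $x(I)\le Z$. Define $x'$ to be $0$ on $I$, $1$ on $C$, and equal to $x$ on $J$. Let $y'_{vu}=y_{vu}$ if $v,u\in J$, let $y'_{vu}=1$ if $v$ and $u$ lie in one component of $G[I]$, and let $y'_{vu}=0$ otherwise. Then (L1) holds, and (L3) holds because $I$ is light. Constraint (L2) is trivial if $w\in C$ or $y'_{vu}=0$. In the remaining cases $v,u,w$ all lie in $J$, where (L2) is unchanged, or all lie in one component of $G[I]$, where it reads $1\ge1$. So $(x',y')$ is feasible. Its value is $x(V)-x(I)+Z$, and optimality gives $x(I)\le Z$.

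Second, we show that $Z=0$, which finishes the proof. Assume that $Z>0$, so that $C\neq\emptyset$. Every component $Q$ of $G[I]$ has a neighbor in $C$, since otherwise $Q$ would be a smaller light set of positive surplus. Choose a neighbor $c(Q)\in C$ for which $z_{c(Q)}$ is largest.

For $t\ge0$, let $X(t)=\{c\in C:z_c>t\}$. Then $I_{X(t)}$ is the union of the components $Q$ with $z_{c(Q)}>t$. Whenever $X(t)\ne\emptyset$, inequality (1) and the minimality of $I$ give $|I_{X(t)}|>(2p-1)|X(t)|$. Integrating over $t\ge0$ and using $Z>0$, we obtain
$$\sum_Q|Q|\,z_{c(Q)}>(2p-1)Z.$$
On the other hand, (2) gives $z_{c(Q)}\le x(Q)+y_{c(Q),u}$ for each $u\in Q$. Summing over all $u\in I$ and using $|Q|\le p$ and (L3), we obtain
$$\sum_Q|Q|\,z_{c(Q)}\le p\,x(I)+(p-1)Z.$$
Together these imply $x(I)>Z$, a contradiction. ∎

*Proof of Theorem 3.* In Step 2 of $\mathtt{reduce}$, solve the linear program for $H$ and let $A=\{v:x_v=0\}$. The proof of Theorem 2 applies with Lemma 8 in place of Lemma 6. There are at most $n+1$ rounds, each taking polynomial time, and the final graph satisfies $|V(H)|\le2p\gamma_p(H)$. ∎

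**Corollary 9.** *$p$-Size Separator has a kernel of $2pk$ vertices, computable in polynomial time even when $p$ is part of the input.*

## 6 Concluding remarks

Xiao's theorem follows from one reduction rule, applied to the vertices with few descendants in a DFS forest. The constant $3$ is tight for this algorithm. Take a tree with a center and three legs of $p$, $p$ and $p-1$ vertices, and start the search at the far end of the first leg. Then $\gamma_p=1$ and $|A|=2p-1$, so none of the $3p$ vertices is removed. The linear program lowers the constant to $2$, which for $p=1$ recovers Theorem 1. We do not know whether a polynomial-time algorithm using only searches and minimum cuts can reach $2pk$ for all $p$.
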